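# Gain-Scheduled Control with General Static and Dynamic Multipliers: A Convex Solution

Claude

*Autonomous unpublished manuscript*

**Abstract.** A gain-scheduled controller may run copies of the uncertain operator that acts on the plant. Convex synthesis conditions for such controllers are known only for special multiplier classes, such as $D$-scalings or positive real multipliers. We remove this restriction for linear uncertainties by letting the controller use more copies than the plant does. For every family of static multipliers that is closed under sums and linear mixing of the copies, we obtain necessary and sufficient linear matrix inequalities (LMIs) of fixed size, with a priori bounds on the controller order and the number of copies. For every such family of dynamic multipliers, we obtain a sequence of LMIs that reaches each performance level the family can certify. The method carries the enlarged-controller technique of Scherer's solution of the nested $H_\infty$-problem over to the scheduling channel.

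## Notation

All matrices are real, and $M[v]:=v^TMv$. The space $\ell_2$ consists of square summable sequences on $\mathbb Z$, and $x^+(t):=x(t+1)$. The projections onto the times $t<0$ and $t\ge0$ are $P_-$ and $P_+$, and $\ell_2^+:=P_+\ell_2$.

A multiplier of degree at most $h$ is a function $\Pi(\theta)=\sum_{|k|\le h}\Pi_ke^{-ik\theta}$ with $\Pi_{-k}=\Pi_k^T$. It acts on $\ell_2$ by convolution, and $\Pi[v]:=\langle v,\Pi v\rangle$. Definiteness of $\Pi$ is meant for all $\theta$. It is static if $h=0$.

Stable proper real rational matrices form the set $RH_\infty$. The unit vectors of $\mathbb R^{N+1}$ are $\iota_0,\dots,\iota_N$, and $\iota:=\iota_0$.

## 1. Introduction

We are given the discrete-time plant
$$
\begin{aligned}
x^+&=Ax+B_0\omega+Bu,\\
\zeta&=C_0x+D_0\omega+Eu,\\
y&=Cx+F\omega,
\end{aligned}
\qquad
\omega=\begin{pmatrix}w\\ d\end{pmatrix},\quad
\zeta=\begin{pmatrix}z\\ e\end{pmatrix},\quad w=\Delta z. \tag{1}
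$$
The signals $x,z,w$ have dimensions $n,n_z,n_w$, and $m:=n_z+n_w$. The operator $\Delta$ belongs to a set $\boldsymbol\Delta$ of bounded causal linear operators on $\ell_2^+$. It may be time-varying and may have memory, as is the case for variable delays or communication networks.

The operator is unknown at design time, but the controller can apply it to signals of its own. A controller with $N$ copies has the form
$$
\operatorname{col}(u,z_1,\dots,z_N)=K\operatorname{col}(y,w_1,\dots,w_N),\qquad w_i=\Delta z_i, \tag{2}
$$
where $K$ is a finite-dimensional time-invariant system. With $z_0:=z$ and $w_0:=w$, we write
$$
\mathbf z=\operatorname{col}(z_0,\dots,z_N),\qquad \mathbf w=\operatorname{col}(w_0,\dots,w_N),\qquad \mathbf v=\operatorname{col}(\mathbf z,\mathbf w).
$$
A matrix $T$ mixes the copies through $\hat T:=\operatorname{diag}(T\otimes I_{n_z},T\otimes I_{n_w})$.

Knowledge about $\boldsymbol\Delta$ is expressed by integral quadratic constraints (IQCs). A *multiplier family* consists of sets $\boldsymbol\Pi_N$, $N\ge0$, of multipliers acting on $\mathbf v$, with two properties.

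- **(H1)** $\Pi[\operatorname{col}(\mathbf z,(I\otimes\Delta)\mathbf z)]\ge0$ for all $\Pi\in\boldsymbol\Pi_N$, $\Delta\in\boldsymbol\Delta$ and $\mathbf z\in\ell_2^+$.
- **(H2)** $\boldsymbol\Pi_N$ is closed under addition, and $\hat T^T\Pi\hat T\in\boldsymbol\Pi_N$ for all $\Pi\in\boldsymbol\Pi_{N'}$ and $T\in\mathbb R^{(N'+1)\times(N+1)}$.

Since $\Delta$ is linear, the operations in (H2) always preserve (H1). For example, any valid single-copy multipliers $\Pi^1,\dots,\Pi^k$ generate the family of all sums $\sum_jD_j\otimes\Pi^j$ with $D_j\succeq0$, up to the ordering of the signals. Full block multipliers for polytopes and dynamic $D$- or $D/G$-scalings for $I\otimes\Delta$ are further examples.

For $\gamma>0$, we call (2) *certified at level $\gamma$* if the loop formed by $K$ and the linear part of (1) has a Schur stable state matrix, and if some $\Pi\in\boldsymbol\Pi_N$ and $\varepsilon>0$ satisfy
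$$
\Pi_{zz}\succ0,\qquad \Pi_{ww}\prec0, \tag{3}
$$
$$
J:=\Pi[\mathbf v]+\|e\|^2-\gamma^2\|d\|^2\le-\varepsilon(\|\mathbf w\|^2+\|d\|^2) \tag{4}
$$
along all $\ell_2$-trajectories of this loop. Here $\Pi$ is partitioned according to $(\mathbf z,\mathbf w)$.

The sign conditions (3) are customary in IQC synthesis [10, 11]. They extend (H1) to $\tau\Delta$ for $\tau\in[0,1]$. The continuation argument of [13] then shows that the whole interconnection is well-posed and stable, with a gain from $d$ to $e$ below $\gamma$ for every $\Delta\in\boldsymbol\Delta$. The problem is to search over $K$ and $\Pi$ *jointly* by convex optimization.

This has been achieved with one copy for static $D$-scalings [2, 3] and for static $D/G$-type scalings [4, 5]. Static full block multipliers are treated in [6] and, for nested systems, in [7]. These two results concern memoryless $\Delta$, and the controller evaluates a scheduling function involving both $\Delta$ and its transpose. Such a function is in general not causal if $\Delta$ has memory.

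For dynamic multipliers, convex solutions exist for $D$-scalings [8] and for generalized positive real multipliers [9]. Both are exact in the limit of long basis filters. For general dynamic multipliers, the available synthesis procedures alternate between controller and multiplier without a guarantee of global optimality [10, 11, 12]. To our knowledge, no convex solution of the above problem has been available for a general family, whether static or dynamic.

The obstruction is that eliminating the controller produces conditions on both $\Pi$ and $\Pi^{-1}$. A general family is not closed under inversion, so these conditions are coupled in a non-convex way. We overcome this for all families with (H2). For static multipliers, $n_zm$ copies always suffice and one LMI system decides the problem (Theorem 2). For dynamic multipliers, we give a sequence of LMI systems that loses nothing against any number of copies and any controller order (Theorem 3).

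We take two ideas from Scherer's solution of the nested $H_\infty$-problem [1].

1. A controller with several times more states than the plant leaves room to normalize an unknown part of the certificate to the identity. The structural constraints then become linear. We enlarge the scheduling channel in the same way.
2. Eliminating a triangular unknown yields conditions that are primal on one side of a cut and dual on the other. We use a cut in time.

Enlarged controller channels also occur in distributed control [16], and Kronecker rearrangements of unknowns in multi-objective control [17]. Property (H2) is that of a matrix cone in the sense of [18].

Sections 2 and 3 treat static and dynamic multipliers. Section 4 contains an example that can be solved by hand. The proofs are in Appendices A to C.

## 2. LMI existence conditions for static multipliers

With primal variables $(x,\omega)$ we associate
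$$
\operatorname{col}(z,e):=C_0x+D_0\omega,\qquad y:=Cx+F\omega. \tag{5}
$$
With dual variables $\lambda\in\mathbb R^n$ and $r=\operatorname{col}(r_z,r_e)$, partitioned like $\zeta$, we associate
$$
\mu:=A^T\lambda+C_0^Tr,\qquad
\begin{pmatrix}r_w\\ r_d\end{pmatrix}:=B_0^T\lambda+D_0^Tr,\qquad
b:=B^T\lambda+E^Tr,\qquad
s:=\begin{pmatrix}-r_z\\ r_w\end{pmatrix}. \tag{6}
$$
For a fixed multiplier, the answer is known. It is the $H_\infty$-theorem of [14] after a change of variables, as explained in Appendix A.1.

**Theorem 1.** *Fix $N$ and a static $\Pi\in\boldsymbol\Pi_N$ with (3). Some controller with $N$ copies is certified at level $\gamma$ by $\Pi$ iff there are symmetric $X,Y$ such that*
$$
X[Ax+B_0\omega]-X[x]+\Pi[\hat\iota\operatorname{col}(z,w)]+|e|^2-\gamma^2|d|^2<0 \tag{7}
$$
*for all $(x,\omega)\ne0$ with $y=0$,*
$$
Y[\mu]-Y[\lambda]-|r_e|^2+\gamma^{-2}|r_d|^2-\Pi^{-1}[\hat\iota s]<0 \tag{8}
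$$
*for all $(\lambda,r)\ne0$ with $b=0$, and*
$$
\begin{pmatrix}Y&I\\ I&X\end{pmatrix}\succ0. \tag{9}
$$
*In this case $K$ can be chosen of order at most $n$.*

Only (8) is nonlinear in $\Pi$. To replace it, set $N:=n_zm$, choose a basis $\Theta_1,\dots,\Theta_N$ of $\mathbb R^{n_z\times m}$, and define the constant matrix
$$
\Theta:=\operatorname{col}(0,\Theta_1,\dots,\Theta_N).
$$
The only new decision variable is a vector $g=\operatorname{col}(1,g_1,\dots,g_N)$.

**Theorem 2.** *Let the multiplier family be static and let $N=n_zm$. A controller with some number of copies and of some order is certified at level $\gamma$ iff there exist $X$, $Y$, $g$ and $\Pi\in\boldsymbol\Pi_N$ that satisfy (3), (7), (9) and*
$$
Y[\mu]-Y[\lambda]-|r_e|^2+2r_d^Td-\gamma^2|d|^2+\Pi[\mathbf v]+2s^T\hat g^T\mathbf v<0,
\qquad \mathbf v=\begin{pmatrix}\Theta s\\ \mathbf w\end{pmatrix}, \tag{10}
$$
*for all $(\lambda,r,d,\mathbf w)\ne0$ with $b=0$. In this case there is a certified controller with $n_zm$ copies and of order at most $n$.*

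Conditions (7) and (10) require negativity of quadratic forms on fixed subspaces. The forms are affine in $(X,Y,\Pi,g,\gamma^2)$, so both conditions are LMIs. If $\boldsymbol\Pi_N$ is described by LMIs, the best certifiable level is therefore the value of one semidefinite program of fixed size.

A controller is recovered from a solution in three steps.

- Form $T:=\begin{pmatrix}1&-(g_1\ \cdots\ g_N)\\0&I_N\end{pmatrix}$ and $\Pi':=\hat T^T\Pi\hat T$.
- Factorize $\Pi'[\mathbf v]=|\Psi_1\mathbf z+\Psi_3\mathbf w|^2-|\Psi_2\mathbf w|^2$ with invertible $\Psi_1,\Psi_2$.
- Solve the standard $H_\infty$-problem with bound one from $(\Psi_2\mathbf w,\gamma d)$ to $(\Psi_1\mathbf z+\Psi_3\mathbf w,e)$. The controls are $(u,z_1,\dots,z_N)$ and the measurements are $(y,w_1,\dots,w_N)$.

The reason for the exactness of (10) is as follows. The term $-\Pi^{-1}[\hat\iota s]$ is a saddle value, and the $\mathbf z$-part of the saddle point is an unknown linear function of $s$. We assign one copy of $\Delta$ to each element of a basis of such functions. By (H2), the unknown coefficients can then be absorbed into the multiplier. Thus $\Theta$ plays the role of the normalization $U=I_{np}$ in [1].

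## 3. LMI existence conditions for dynamic multipliers

We now allow multipliers of any degree. We assume that $(A,B)$ is stabilizable and $(A,C)$ is detectable, since otherwise no controller is certified.

The conditions involve primal signals before time zero and dual signals from time zero on. Let $\sigma$ collect the following free square summable sequences:
$$
x\ \text{ on }t\le0,\qquad w\ \text{ on }t<0,\qquad d\ \text{ on }\mathbb Z,\qquad \lambda,\,r\ \text{ on }t\ge0.
$$
Apply (5) for $t<0$ and (6) for $t\ge0$, and extend $s$ to the past by $s(t):=\operatorname{col}(z(t),w(t))$ for $t<0$. The residuals of the primal and dual state equations are
$$
a:=x^+-Ax-B_0\omega\quad(t<0),\qquad c:=\mu^+-\lambda\quad(t\ge0).
$$
For $\mathbf v\in\ell_2^+$ and a scalar $\rho>0$, define
$$
\begin{aligned}
\Phi_{\Pi,g}(\sigma,\mathbf v):={}&\Pi[\hat\iota P_-s+\mathbf v]+2\langle\hat gP_+s,\mathbf v\rangle+2\mu(0)^Tx(0)-\gamma^2\|d\|^2\\
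&+\sum_{t<0}\big(|e|^2-\rho|a|^2-\rho|y|^2\big)+\sum_{t\ge0}\big(2r_d^Td-|r_e|^2-\rho|b|^2-\rho|c|^2\big).
\end{aligned} \tag{11}
$$

For $L\ge0$, let $\mathcal S_L$ be the space of operators from $\ell_2$ to $\ell_2^+$ of the form
$$
(Ss)(t)=\sum_{|k|\le L}S_k\,(P_+s)(t-k)+\sum_{k=-L}^{L-1}S_{t,k}\,s(k),\qquad t\ge0,
$$
with $S_k,S_{t,k}\in\mathbb R^{n_z\times m}$ and $S_{t,k}=0$ for $t\ge L$. Its dimension is
$$
N_L=n_zm(2L^2+2L+1).
$$
Choose a basis $\Theta_1,\dots,\Theta_{N_L}$ and put $\Theta:=\operatorname{col}(0,\Theta_1,\dots,\Theta_{N_L})$. The synthesis condition is that, for some $\varepsilon>0$,
$$
\Phi_{\Pi,g}\big(\sigma,\operatorname{col}(\Theta s,\mathbf w)\big)\le-\varepsilon(\|\sigma\|^2+\|\mathbf w\|^2)
\quad\text{for all }\sigma\text{ and all }\mathbf w\in\ell_2^+. \tag{12}
$$
Its left-hand side is affine in $(\Pi,g,\rho,\gamma^2)$.

**Theorem 3.**

*(a) Suppose (3) and (12) hold for some $L$, some $\Pi\in\boldsymbol\Pi_{N_L}$, some $g=\operatorname{col}(1,g_1,\dots,g_{N_L})$ and some $\rho>0$. Then a controller with $N_L$ copies is certified at level $\gamma$.*

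*(b) Suppose a controller with any number of copies and of any order is certified at level $\gamma$ by a multiplier of degree at most $h$. Then, for all sufficiently large $L$, the conditions in (a) are feasible with a multiplier of degree at most $h$.*

In (a), the multiplier $\Pi'$ is formed as in Section 2. The controller then results from one standard $H_\infty$ model matching problem, given in Appendix B.1.

It remains to express (12) by finitely many LMIs. Let $\Pi$ have degree at most $h$ and put $\tau:=2L+h+1$. Collect the entries of $(\sigma,\mathbf w)$ with $-\tau\le t<\tau$ in a vector $\xi_0$. Collect those in the successive intervals of length $\tau$ to the right and to the left in $\xi_{\pm1},\xi_{\pm2},\dots$

Away from $\xi_0$, the form in (12) is shift-invariant and couples only entries at distance at most $\tau$. It therefore equals
$$
H_0[\xi_0]+\sum_{\pm}\Big(2\xi_0^TM_\pm\xi_{\pm1}+\sum_{j\ge1}\big(H_\pm[\xi_{\pm j}]+2\xi_{\pm j}^TG_\pm\xi_{\pm(j+1)}\big)\Big), \tag{13}
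$$
with finite matrices $H_0,H_\pm,G_\pm,M_\pm$ that are affine in $(\Pi,g,\rho,\gamma^2)$.

**Lemma 4.** *Condition (12) holds iff there are symmetric $X_-,X_+$ with*
$$
\begin{pmatrix}H_\pm-X_\pm&G_\pm\\ G_\pm^T&X_\pm\end{pmatrix}\prec0,\qquad
\begin{pmatrix}X_-&M_-^T&0\\ M_-&H_0&M_+\\ 0&M_+^T&X_+\end{pmatrix}\prec0. \tag{14}
$$

We again have a primal, a dual and a coupling inequality. Their size is polynomial in $L$, $h$ and the plant dimensions. The sign conditions (3) are LMIs by the Kalman–Yakubovich–Popov lemma.

Suppose that the members of $\boldsymbol\Pi_N$ of each bounded degree are described by LMIs. Let $\gamma_L$ be the infimal $\gamma$ subject to (3) and (14) with $h=L$, and let $\gamma_{\rm opt}$ be the infimum of all certifiable levels. Then $\gamma_L^2$ is the value of a semidefinite program, and Theorem 3 gives
$$
\gamma_L\ge\gamma_{\rm opt},\qquad \lim_{L\to\infty}\gamma_L=\gamma_{\rm opt}.
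$$

**Remark 5.** Multipliers with rational basis filters are covered as well. Given a rational family with (H1) and (H2), consider all trigonometric polynomials that dominate one of its members. They again satisfy (H1) and (H2). Every rational multiplier is a uniform limit of trigonometric polynomials that dominate it, and (3), (4) are strict. Hence no certified controller is lost.

## 4. An example

Consider the scalar plant without states
$$
z=d+u,\qquad e=\operatorname{col}(w,u),\qquad y=w,
$$
and let $\boldsymbol\Delta$ consist of all causal linear $\Delta$ with $\|\Delta-I\|\le\sqrt2$ and $\|\Delta+I\|\le\sqrt2$. These bounds are the IQCs for $\Pi^1$ and $\Pi^{-}$, where
$$
\Pi^{(\alpha)}:=\begin{pmatrix}1&\alpha\\ \alpha&-1\end{pmatrix},\qquad \Pi^1:=\Pi^{(1)},\qquad \Pi^-:=\Pi^{(-1)}.
$$
We use the family $D_1\otimes\Pi^1+D_2\otimes\Pi^-$ with $D_1,D_2\succeq0$. Conditions (7) and (8) reduce to
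$$
(\hat\iota^T\Pi\hat\iota)_{zz}<\gamma^2,\qquad
\hat\iota^T\Pi^{-1}\hat\iota+\operatorname{diag}(1-\gamma^{-2},1)\succ0. \tag{15}
$$

*Classical scalings.* The method of [2, 3] applies to any one disc containing the uncertainty, which means $\Pi=D\otimes\Pi^{(\alpha)}$ with a fixed $\alpha\in[-1,1]$. Put $\kappa:=(D^{-1})_{00}/(1+\alpha^2)$. Since $(D^{-1})_{00}\ge1/D_{00}$, condition (15) implies
$$
\gamma^{-2}<(1+\alpha^2)\kappa,\qquad \kappa<1,\qquad(\kappa+1-\gamma^{-2})(1-\kappa)>\alpha^2\kappa^2.
$$
If $\gamma\le1$, the last inequality gives $(1+\alpha^2)\kappa<1$, which contradicts the first. So these designs only certify levels $\gamma>1$, as does $K=0$.

*The full family.* Take
$$
D_1=\frac p2\begin{pmatrix}1&1\\1&1\end{pmatrix},\qquad D_2=\frac p2\begin{pmatrix}1&-1\\-1&1\end{pmatrix}.
$$
Then $\hat\iota^T\Pi\hat\iota=p\operatorname{diag}(1,-1)$ and $\hat\iota^T\Pi^{-1}\hat\iota=\frac1{2p}\operatorname{diag}(1,-1)$. Hence (15) holds whenever $\frac12<p<\gamma^2$. By Theorem 2, our LMIs are feasible for every $\gamma>1/\sqrt2$.

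This value is optimal among all causal linear controllers. The operator given by $w(2k)=0$ and $w(2k+1)=z(2k)/\sqrt2$ belongs to $\boldsymbol\Delta$. For a unit impulse $d$ at time zero we get $y(0)=0$, hence $u(0)=0$ and $w(1)=1/\sqrt2$.

## 5. Conclusions

For linear uncertainties, gain-scheduled synthesis is a convex problem for every multiplier family that is closed under sums and mixing, once the number of copies in the controller is left free. Static families lead to one exact LMI system. Dynamic families lead to a sequence of LMI systems that reaches every certifiable level.

Exactness refers to the multiplier test (3), (4), as is usual in this area. We give no a priori bound on $L$ in the dynamic case, and we do not claim that the numbers of copies are minimal. Nonlinear $\Delta$ are not covered, since their copies cannot be mixed linearly.

## Appendix A. Proof of Theorem 2

### A.1. Preparation

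Let $\Pi$ be static with (3). Choose $\Psi_1,\Psi_2,\Psi_3$ with
$$
\Psi_1^T\Psi_1=\Pi_{zz},\qquad \Psi_3=\Psi_1^{-T}\Pi_{zw},\qquad \Psi_2^T\Psi_2=\Psi_3^T\Psi_3-\Pi_{ww},
$$
where $\Psi_1,\Psi_2$ are square and invertible. Then
$$
\Pi[\mathbf v]=|\Psi_1\mathbf z+\Psi_3\mathbf w|^2-|\Psi_2\mathbf w|^2. \tag{A.1}
$$
In particular, $\Pi$ is invertible. With $\mathbf v^*:=-\Pi^{-1}\hat gs$, completing the square gives
$$
\Pi[\mathbf v]+2s^T\hat g^T\mathbf v=-\Pi^{-1}[\hat gs]+\Pi[\mathbf v-\mathbf v^*]. \tag{A.2}
$$

We first explain Theorem 1. By (A.1), certification by $\Pi$ is the standard $H_\infty$-problem described in Section 2. By the discrete-time result of [14], it is solvable, and then with order at most $n$, iff there are $X,Y$ that satisfy

- the bounded real inequality on the kernel of the measurement map,
- its transpose on the kernel of the transposed control map,
- the coupling condition (9).

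The first kernel is given by $y=0$ and $w_1=\dots=w_N=0$, which yields (7). For the second, let $(\bar r,r_e)$ be dual to the output $(\Psi_1\mathbf z+\Psi_3\mathbf w,e)$. The kernel is given by $\Psi_1^T\bar r=\iota\otimes r_z$ and $b=0$. The terms of the inequality that involve the factors are
$$
|\Psi_2^{-T}(\iota\otimes r_w+\Psi_3^T\bar r)|^2-|\bar r|^2.
$$
By (A.1), this is the stationary value of $\Pi[\mathbf v]+2s^T\hat\iota^T\mathbf v$. By (A.2), it equals $-\Pi^{-1}[\hat\iota s]$, which yields (8).

### A.2. Proof of necessity

Let a controller with $N_0$ copies be certified by $\Pi^0$, and take $X,Y$ from Theorem 1. Write
$$
-(\Pi^0)^{-1}\hat\iota s=\operatorname{col}(Zs,Ws).
$$
Each of the $N_0+1$ block rows of $Z$ is a linear combination of $\Theta_1,\dots,\Theta_N$. Hence $Z=\sum_{i=1}^Nt_i\otimes\Theta_i$ with vectors $t_i\in\mathbb R^{N_0+1}$. Define
$$
T:=(\iota\ \ t_1\ \cdots\ t_N),\qquad \tilde\Pi:=\hat T^T\Pi^0\hat T,\qquad g:=T^T\iota. \tag{A.3}
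$$
Then $\tilde\Pi\in\boldsymbol\Pi_N$, $T\iota=\iota$, $g_0=1$ and $(T\otimes I)\Theta=Z$. Since $\hat\iota^T\tilde\Pi\hat\iota=\hat\iota^T\Pi^0\hat\iota$, inequality (7) is unchanged.

For $\mathbf v=\operatorname{col}(\Theta s,\mathbf w)$, we apply (A.2) to $(\Pi^0,\iota)$ at the point $\hat T\mathbf v$ and obtain
$$
\tilde\Pi[\mathbf v]+2s^T\hat g^T\mathbf v
=-(\Pi^0)^{-1}[\hat\iota s]+\Pi^0_{ww}[(T\otimes I)\mathbf w-Ws]
\le-(\Pi^0)^{-1}[\hat\iota s].
$$
Moreover,
$$
2r_d^Td-\gamma^2|d|^2=\gamma^{-2}|r_d|^2-\gamma^2|d-\gamma^{-2}r_d|^2.
$$
By (8), the left-hand side of (10) for $(\tilde\Pi,g)$ is thus at most $-\varepsilon|(\lambda,r,d)|^2$ on the subspace $b=0$, for some $\varepsilon>0$.

The matrix $T$ need not be injective, so strictness in $\mathbf w$ and in (3) must be restored. Put
$$
\bar\Pi:=\sum_{i=0}^N\hat\iota_i\,(\hat\iota^T\Pi^0\hat\iota)\,\hat\iota_i^T,\qquad \Pi:=\tilde\Pi+\delta\bar\Pi,\qquad\delta>0. \tag{A.4}
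$$
By (H2), $\Pi\in\boldsymbol\Pi_N$. The multiplier $\bar\Pi$ satisfies (3) and $\tilde\Pi$ satisfies its non-strict version, so $\Pi$ satisfies (3). Young's inequality gives $k_1,k_2>0$ with
$$
\bar\Pi[\operatorname{col}(\Theta s,\mathbf w)]\le-k_1|\mathbf w|^2+k_2|(\lambda,r)|^2.
$$
Hence (7) and (10) hold for all small $\delta>0$. ∎

### A.3. Proof of sufficiency

Let $(X,Y,\Pi,g)$ be feasible. In (10), choose $d=\gamma^{-2}r_d$ and let $\mathbf w$ be the $\mathbf w$-part of $\mathbf v^*=-\Pi^{-1}\hat gs$. Then $\mathbf v-\mathbf v^*$ has only a $\mathbf z$-part, so the last term of (A.2) is nonnegative. This gives (8) with $\Pi^{-1}[\hat gs]$ in place of $\Pi^{-1}[\hat\iota s]$.

The matrix $T$ of Section 2 is invertible and satisfies $T\iota=\iota$ and $T^Tg=\iota$. Therefore $\Pi'=\hat T^T\Pi\hat T$ belongs to $\boldsymbol\Pi_N$, satisfies (3), and obeys
$$
\hat\iota^T\Pi'\hat\iota=\hat\iota^T\Pi\hat\iota,\qquad
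\hat\iota^T(\Pi')^{-1}\hat\iota=\hat g^T\Pi^{-1}\hat g.
$$
So (7)–(9) hold for $\Pi'$, and Theorem 1 provides the controller. ∎

## Appendix B. Proof of Theorem 3

### B.1. Preparation

We use the distance formula of model matching [15, Ch. 8]. It can be read as the structured projection lemma of [1] for the infinite chain of time instants, where all conditions are shifts of a single one.

**Lemma 6.** *Let $R,U,V$ be real rational without poles on the unit circle. Let $U$ have full column rank and $V$ full row rank on the circle. Then*
$$
\inf_{Q\in RH_\infty}\|R+UQV\|_\infty
=\sup\{\operatorname{dist}(R\chi,U\ell_2^+):\ \chi\in\ell_2,\ \|\chi\|\le1,\ P_-V\chi=0\}.
$$

The reference treats stable data in continuous time. The above version follows by multiplication with scalar all-pass factors and the bilinear transformation. Since $R,U,V$ are continuous on the circle, Fejér means show that the infima over $H_\infty$ and $RH_\infty$ agree.

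The next result replaces Theorem 1.

**Lemma 7.** *Fix $N$ and $\Pi\in\boldsymbol\Pi_N$ with (3). Some controller with $N$ copies is certified at level $\gamma$ by $\Pi$ iff there are $\rho,\varepsilon>0$ with*
$$
\min_{\mathbf z\in\ell_2^+}\Phi_{\Pi,\iota}\big(\sigma,\operatorname{col}(\mathbf z,\mathbf w)\big)\le-\varepsilon(\|\sigma\|^2+\|\mathbf w\|^2)
\quad\text{for all }\sigma\text{ and }\mathbf w\in\ell_2^+. \tag{B.1}
$$

*Proof.* We work with the perturbed plant
$$
x^+=Ax+B_0\omega+Bu+\eta_1,\qquad
\zeta=C_0x+D_0\omega+Eu+\eta_2,\qquad
\bar y=Cx+F\omega+\eta_3, \tag{B.2}
$$
whose measurement is $\bar y$.

Fix $\sigma$. Call $\ell_2$-signals $(x,u,\mathbf v,e)$ an *extension* of $\sigma$ if $x$ agrees with $\sigma$ for $t\le0$ and if, for $t<0$, we have $u=0$, $\mathbf v=\hat\iota s$ and $e$ is given by (5). No equation is imposed for $t\ge0$. For an extension, put
$$
\Lambda:=\sum_{t\ge0}\Big(\lambda^T(Ax+B_0\omega+Bu-x^+)+r^T(C_0x+D_0\omega+Eu-\zeta)\Big).
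$$
Rearranging with (6) gives
$$
\Lambda=\mu(0)^Tx(0)+\sum_{t\ge0}\big(c^Tx^++b^Tu+s^T\hat\iota^T\mathbf v+r_d^Td-r_e^Te\big).
$$
With $J$ from (4), comparison with (11) yields the identity
$$
\begin{aligned}
J+2\Lambda+\tfrac1\rho\big(\|P_+x^+\|^2+\|u\|^2\big)={}&\Phi_{\Pi,\iota}(\sigma,P_+\mathbf v)+\rho\big(\|a\|^2+\|y\|^2\big)\\
&+\|P_+e-r_e\|^2+\rho\big\|b+\tfrac1\rho u\big\|^2+\rho\big\|c+\tfrac1\rho P_+x^+\big\|^2.
\end{aligned} \tag{B.3}
$$

*Only if.* Close (B.2) with a certified $K$. By stability, all signals depend boundedly on $(\mathbf w,d,\eta)$. Hence (4) and Young's inequality give $\varepsilon_0,\rho_0>0$ with
$$
J\le-\varepsilon_0\big(\|\mathbf w\|^2+\|d\|^2+\|x\|^2+\|u\|^2\big)+\rho_0\|\eta\|^2. \tag{B.4}
$$
Given $\sigma$ and a signal $\mathbf w\in\ell_2^+$, extend the latter to the past by $\iota\otimes w$. Drive the loop with this signal, with $d$, and with
$$
\eta=(a,0,-y)\quad\text{for }t<0,\qquad \eta=(\lambda,r,0)/\rho_0\quad\text{for }t\ge0.
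$$
For $t<0$, the given $x$ together with the zero controller state solves the loop equations, because all controller inputs vanish. By stability, this is the past of the unique $\ell_2$-response. The response is therefore an extension of $\sigma$, and $\Lambda=-\|(\lambda,r)\|^2/\rho_0$.

For $\rho\ge\max(\rho_0,2/\varepsilon_0)$, relations (B.3) and (B.4) now give
$$
\Phi_{\Pi,\iota}(\sigma,P_+\mathbf v)\le-\tfrac{\varepsilon_0}2\big(\|\mathbf w\|^2+\|d\|^2+\|x\|^2\big)-\tfrac1{\rho_0}\|(\lambda,r)\|^2.
$$
This implies (B.1).

*If.* Increasing $\rho$ preserves (B.1), so we may assume $\rho\ge4/\varepsilon$. In (B.2), set $\eta_2=0$ and regard $\chi:=(\mathbf w,d,\eta)$ as the disturbance. Define
$$
J_\rho:=J+\tfrac1\rho\big(\|x\|^2+\|u\|^2\big)-\rho\|\eta\|^2.
$$

*Step 1: continuation of an unobserved past.* Let $\chi\in\ell_2$. Suppose a square summable past trajectory of (B.2) is given with $u=0$, $\bar y=0$ and $z_i=0$, $w_i=0$ for $i\ge1$ and $t<0$. It determines the primal part of $\sigma$, with $a=P_-\eta_1$ and $y=-P_-\eta_3$.

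Minimize $J_\rho$ over the future values of $(x^+,u,\mathbf z,e)$ in $\ell_2^+$, subject to the first two equations of (B.2). The cost is uniformly convex in these variables because $\Pi_{zz}\succ0$. The linear part of the constraint is surjective because $(A,B)$ is stabilizable. Hence there are a minimizer and Lagrange multipliers $(\lambda,r)\in\ell_2^+$, which complete $\sigma$.

The minimum equals the unconstrained minimum of $J_\rho+2\Lambda+2\langle\lambda,P_+\eta_1\rangle$. In (B.3), minimization over $e$, $u$ and $x^+$ removes the last three squares. So the minimum is
$$
\min_{\mathbf z}\Phi_{\Pi,\iota}\big(\sigma,\operatorname{col}(\mathbf z,P_+\mathbf w)\big)
+\tfrac1\rho\sum_{t\le0}|x|^2+2\langle\lambda,P_+\eta_1\rangle-\rho\|P_+\eta\|^2.
$$
By (B.1), Young's inequality and $2/\rho\le\varepsilon/2$, this is at most
$$
-\tfrac\varepsilon2\big(\|\sigma\|^2+\|P_+\mathbf w\|^2\big)-\tfrac\rho2\|P_+\eta\|^2.
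$$
The signals $P_-\eta$, $P_-\mathbf w$ and $d$ depend boundedly on $\sigma$. Thus some continuation achieves
$$
J_\rho\le-\varepsilon_1\|\chi\|^2, \tag{B.5}
$$
where $\varepsilon_1>0$ does not depend on $\chi$.

*Step 2: model matching.* Choose $F_s,L_s$ such that $A+BF_s$ and $A+L_sC$ are Schur stable. Introduce the observer-based parametrization
$$
\tilde x^+=A\tilde x+Bu+L_s(C\tilde x-\bar y),\qquad u=F_s\tilde x+q_0,\qquad z_i=q_i\quad(i\ge1),
$$
with output $\nu:=\operatorname{col}(\bar y-C\tilde x,w_1,\dots,w_N)$. The resulting system with inputs $(\chi,q)$ is stable, and $\nu=V\chi$ does not depend on $q$. The matrix $V$ has full row rank on the circle. Indeed, $\omega=0$ and $\eta_1=-L_s\eta_3$ give $\nu=\operatorname{col}(\eta_3,w_1,\dots,w_N)$.

By spectral factorization, (A.1) holds with $\ell_2$-norms for rational $\Psi_1,\Psi_2,\Psi_3$, where $\Psi_1,\Psi_2$ are invertible on the circle. Therefore
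$$
J_\rho=\|R\chi+Uq\|^2-\|W\chi\|^2,\qquad W:=\operatorname{diag}(\Psi_2,\gamma I,\sqrt\rho\,I),
$$
where
$$
R\chi+Uq=\operatorname{col}\big(\Psi_1\mathbf z+\Psi_3\mathbf w,\ e,\ x/\sqrt\rho,\ u/\sqrt\rho\big).
$$
For $\chi=0$ we have $\tilde x=x$, so $q_0=u-F_sx$ and $q_i=z_i$ can be recovered from $Uq$. Hence $U$ has full column rank on the circle.

*Step 3: conclusion.* Let $P_-V\chi=0$ and $q\in\ell_2^+$. Then $\tilde x^+=(A+BF_s)\tilde x$ for $t<0$, which forces $\tilde x=0$ for $t\le0$. The past is therefore of the kind considered in Step 1.

The continuation from Step 1 is generated by $q=\operatorname{col}(u-F_s\tilde x,z_1,\dots,z_N)$. This signal lies in $\ell_2^+$ since $A+L_sC$ is Schur stable. So (B.5) yields
$$
\operatorname{dist}(R\chi,U\ell_2^+)^2\le(1-\varepsilon_2)\|W\chi\|^2
$$
with some $\varepsilon_2>0$ independent of $\chi$. Lemma 6, applied to $RW^{-1}$, $U$ and $VW^{-1}$, provides $Q\in RH_\infty$ with
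$$
\|(R+UQV)W^{-1}\|_\infty<1.
$$
The choice $q=Q\nu$ defines a stabilizing controller for which $J_\rho\le-\varepsilon_3\|\chi\|^2$ with $\varepsilon_3>0$. For $\eta=0$ we have $J\le J_\rho$, which gives (4). ∎

Finally, definition (11) shows directly that
$$
\Phi_{\hat T^T\Pi\hat T,\,T^Tg}(\sigma,\mathbf v)=\Phi_{\Pi,g}(\sigma,\hat T\mathbf v)\qquad\text{whenever }T\iota=\iota. \tag{B.6}
$$

### B.2. Proof of necessity (part (b))

Let a controller with $N_0$ copies be certified by $\Pi^0$ of degree at most $h$. Take $\rho,\varepsilon$ from Lemma 7 and abbreviate $\Phi^0:=\Phi_{\Pi^0,\iota}$.

*The saddle point.* Let $\mathcal T:=P_+\Pi^0P_+$ on $\ell_2^+$ and $\Sigma:=\operatorname{diag}(I,-I)$. By (3),
$$
\langle\Sigma\mathbf v,\mathcal T\mathbf v\rangle=\Pi^0_{zz}[\mathbf z]-\Pi^0_{ww}[\mathbf w]
$$
is coercive, so $\mathcal T$ is invertible. Likewise, $\Pi^0(\theta)$ is invertible for each $\theta$. Define
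$$
\mathbf v^*=\operatorname{col}(\mathbf z^*,\mathbf w^*):=-\mathcal T^{-1}\big(\hat\iota P_+s+P_+\Pi^0P_-\hat\iota s\big).
$$
Completing the square gives
$$
\Phi^0(\sigma,\mathbf v)=\Phi^0(\sigma,\mathbf v^*)+\Pi^0[\mathbf v-\mathbf v^*].
$$
For $\mathbf w=\mathbf w^*$, the minimum in (B.1) is thus attained at $\mathbf z^*$. Hence $\Phi^0(\sigma,\mathbf v^*)\le-\varepsilon\|\sigma\|^2$.

Write $\mathbf z^*=Zs$. Since $\Pi^0_{ww}\prec0$ and $\mathbf w^*$ depends boundedly on $\sigma$, there is $\varepsilon'>0$ with
$$
\Phi^0\big(\sigma,\operatorname{col}(Zs,\mathbf w)\big)
\le-\varepsilon\|\sigma\|^2+\Pi^0_{ww}[\mathbf w-\mathbf w^*]
\le-2\varepsilon'(\|\sigma\|^2+\|\mathbf w\|^2) \tag{B.7}
$$
for all $\sigma$ and $\mathbf w\in\ell_2^+$.

*Approximation.* The operator $P_+\Pi^0P_-$ has finite rank, and
$$
\mathcal T\,P_+(\Pi^0)^{-1}P_+=P_+-P_+\Pi^0P_-(\Pi^0)^{-1}P_+.
$$
So $\mathcal T^{-1}$ differs from $P_+(\Pi^0)^{-1}P_+$ by an operator of finite rank. Each block row of $Z$ is therefore the sum of a finite rank operator and an operator $P_+\Gamma P_+$ with continuous symbol $\Gamma$.

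Fejér means of $\Gamma$ converge uniformly, and the finite sections of a finite rank operator converge in norm. Hence there are operators $Z_L$ with block rows in $\mathcal S_L$ and $\|Z_L-Z\|\to0$. For all large $L$, (B.7) holds with $Z_L$ in place of $Z$ and $\varepsilon'$ in place of $2\varepsilon'$.

*Absorbing the coefficients.* Write $Z_L=\sum_{i=1}^{N_L}t_i\otimes\Theta_i$, and define $T,\tilde\Pi,g$ by (A.3). Then $(T\otimes I)\Theta=Z_L$, and (B.6) gives
$$
\Phi_{\tilde\Pi,g}\big(\sigma,\operatorname{col}(\Theta s,\mathbf w)\big)
=\Phi^0\big(\sigma,\operatorname{col}(Z_Ls,(T\otimes I)\mathbf w)\big)\le-\varepsilon'\|\sigma\|^2.
$$
Define $\Pi=\tilde\Pi+\delta\bar\Pi$ by (A.4). It belongs to $\boldsymbol\Pi_{N_L}$, has degree at most $h$ and satisfies (3). The additional term in $\Phi$ is
$$
\delta\,\bar\Pi\big[\hat\iota P_-s+\operatorname{col}(\Theta s,\mathbf w)\big]\le\delta\big(-k_1\|\mathbf w\|^2+k_2\|\sigma\|^2\big)
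$$
with $k_1,k_2>0$ independent of $\delta$. Thus (12) holds for small $\delta>0$. ∎

### B.3. Proof of sufficiency (part (a))

Take $T$ and $\Pi'=\hat T^T\Pi\hat T$ as in Section 2, so that $T\iota=\iota$ and $T^Tg=\iota$. Then $\Pi'$ belongs to $\boldsymbol\Pi_{N_L}$ and satisfies (3).

Given $\sigma$ and $\mathbf w$, choose $\mathbf z:=(T^{-1}\otimes I)\Theta s$. By (B.6) and (12),
$$
\Phi_{\Pi',\iota}\big(\sigma,\operatorname{col}(\mathbf z,\mathbf w)\big)
=\Phi_{\Pi,g}\big(\sigma,\operatorname{col}(\Theta s,(T\otimes I)\mathbf w)\big)
\le-\varepsilon\big(\|\sigma\|^2+\|(T\otimes I)\mathbf w\|^2\big).
$$
Since $T$ is invertible, (B.1) holds for $\Pi'$. Lemma 7 provides the controller. ∎

## Appendix C. Proof of Lemma 4

Suppose (14) holds. Evaluate its first two inequalities at $(\xi_{\pm j},\xi_{\pm(j+1)})$ for all $j\ge1$, and the third at $(\xi_{-1},\xi_0,\xi_1)$. In the sum, all terms with $X_\pm$ cancel. This bounds (13) by $-\varepsilon\|\xi\|^2$ for some $\varepsilon>0$.

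Conversely, let (13) be at most $-3\varepsilon\|\xi\|^2$. Define
$$
f_\pm(p,p'):=H_\pm[p]+2p^TG_\pm p'+\varepsilon|p|^2+\varepsilon|p'|^2,
\qquad
X_\pm[p]:=\sup\sum_{j\ge1}f_\pm(p_j,p_{j+1}),
$$
where the supremum runs over square summable sequences with $p_1=p$. For $p_1=0$, the sum is at most $-\varepsilon\sum_j|p_j|^2$. It is therefore uniformly concave in $(p_2,p_3,\dots)$, and the supremum is a finite quadratic form in $p$.

By definition, $f_\pm(p,p')+X_\pm[p']\le X_\pm[p]$. This gives the first two inequalities of (14).

Finally, replacing both tails in (13) by the sums of $f_\pm$ adds at most $2\varepsilon\|\xi\|^2$. Taking the supremum over $\xi_j$ for $|j|\ge2$ gives
$$
X_-[\xi_{-1}]+2\xi_0^TM_-\xi_{-1}+H_0[\xi_0]+2\xi_0^TM_+\xi_1+X_+[\xi_1]
\le-\varepsilon\big(|\xi_{-1}|^2+|\xi_0|^2+|\xi_1|^2\big),
$$
which is the third inequality. ∎
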